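\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{counterexample}[theorem]{Counterexample}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}^{d-1}}
\newcommand{\one}{\mathds{1}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\We}{W^p_{\nu_\eps}}
\newcommand{\Wc}{W^p_{\nu_\eps}(\Omega|\R^d)}
\newcommand{\Wz}{W^p_{\nu_\eps,0}(\Omega|\R^d)}
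\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability for $p$-L\'evy operators]{A short proof of the stability of complement value problems for $p$-L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Foghem's theorem that weak solutions of Dirichlet and Neumann problems for concentrating $p$-L\'evy operators converge strongly to solutions of the corresponding problems for the $p$-Laplacian. All difference quotients are placed on one measure space, and a single monotonicity argument identifies the limit for every boundary condition. Compactness comes from mollifying at one well-chosen radius. The Neumann datum may be generated by any $C^1_b$ function. In dimension one the theorem is false without a further assumption on the kernels, and we prove it under a condition that is also necessary.
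\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $1<p<\infty$ and $\psi(t)=|t|^{p-2}t$. We consider radial kernels $\nu_\eps:\R^d\setminus\{0\}\to[0,\infty)$ with
\begin{equation}\label{eq:kernel}
\int_{\R^d}(1\land|h|^p)\nu_\eps(h)\d h=1,\qquad
\lim_{\eps\to0}\int_{|h|>\delta}\nu_\eps(h)\d h=0\quad\text{for all }\delta>0.
\end{equation}
Given an open set $\Omega\subset\R^d$, the associated $p$-L\'evy operator and nonlocal normal derivative are
\begin{align*}
L_\eps u(x)&=2\operatorname{p.v.}\int_{\R^d}\psi(u(x)-u(y))\nu_\eps(x-y)\d y &&(x\in\Omega),\\
\cN_\eps u(y)&=2\int_\Omega\psi(u(y)-u(x))\nu_\eps(x-y)\d x &&(y\in\Omega^c).
\end{align*}
Suppose that $f_\eps\wto f$ in $L^{p'}(\Omega)$ and that $u_\eps$ is a weak solution of
\[
L_\eps u_\eps=f_\eps\ \text{ in }\Omega,\qquad\text{with}\quad u_\eps=g\quad\text{or}\quad\cN_\eps u_\eps=\cN_\eps\varphi\ \text{ on }\Omega^c .
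\]
The stability theorem of Foghem \cite[Theorems 11.2, 11.4 and 11.5]{Fog25} asserts that $u_\eps$, normalized in the Neumann case, converges strongly to the weak solution of
\[
-K_{d,p}\Delta_pu=f\ \text{ in }\Omega,\qquad\text{with}\quad u=g\quad\text{or}\quad\partial_{n,p}u=\partial_{n,p}\varphi\ \text{ on }\partial\Omega .
\]
Here $\partial_{n,p}u=|\nabla u|^{p-2}\nabla u\cdot n$ and $K_{d,p}=\fint_{\Sp}|\sigma_d|^p$. The theorem also covers the regional Neumann problem and gives the convergence of the energy forms.

The proof in \cite{Fog25} is by $\Gamma$-convergence. It uses the Bourgain--Brezis--Mironescu formula on extension domains, a matching lower bound, and an asymptotic compactness theorem of Ponce's type. For the Neumann datum it also uses the pointwise limit of $L_\eps\varphi$, a nonlocal Gauss--Green formula, and the density of smooth functions in the energy space. We assume none of these results. Our proof needs only textbook facts about $W^{1,p}$, and it has three steps.
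\begin{enumerate}[(a)]
\item Parametrizing the length of a jump by its quantile puts all difference quotients in one space $L^p(X)$. Testing the equation with a cutoff of $u_\eps-u$ then shows that the fluxes converge (Proposition~\ref{prop:flux}). This step does not involve the boundary condition.
\item The energy is an average over radii, so there is one small radius at which it is controlled. For $d\ge2$, the sum of two jumps of that length fills an open set, over which we can mollify (Lemma~\ref{lem:radius}). This gives compactness up to the boundary and the robust Poincar\'e inequalities.
\item The Neumann datum is an integral against a difference quotient of $\one_\Omega$, so its limit follows from the classical divergence theorem (Lemma~\ref{lem:normal}).
\end{enumerate}

The results are Theorems~\ref{thm:N}, \ref{thm:R} and \ref{thm:D}. For $d\ge2$ they contain the three theorems of \cite{Fog25}. The Neumann theorem is somewhat stronger: we only need $\varphi\in C_b^1(\R^d)$, while \cite{Fog25} requires $\varphi\in C^2_b(\R^d)$ and, for $p<2$, a uniform bound on $L_\eps\varphi$. The statements in \cite{Fog25} also allow $d=1$, but there \eqref{eq:kernel} alone is not enough (Counterexample~\ref{cex}). For $d=1$ we prove the three theorems under a compactness condition \eqref{eq:A} on the kernels. This condition holds for decreasing kernels, such as the fractional ones, and it is necessary already for the Dirichlet problem on intervals.

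We now indicate the related work and the ideas we borrow. The case $p=2$ of the Neumann theorem is treated in \cite{FK24}; see also \cite{GH} for fractional kernels. The sequel \cite{Fog26} proves convergence in the energy norm for more general data. It keeps the $\Gamma$-convergence approach and relies on the robust Poincar\'e inequalities of \cite{Fog25}; we do not reprove its stronger conclusions.

Weak limits of rescaled difference quotients are used by Andreu, Maz\'on, Rossi and Toledo \cite{AMRT} for dilations of a fixed kernel. The quantile parametrization extends this device to all families \eqref{eq:kernel}. The localized monotonicity argument is the classical one of Leray--Lions and Boccardo--Murat \cite{LL,BM}. The compactness and Poincar\'e statements of Section~\ref{sec:poincare} are due to Bourgain, Brezis and Mironescu \cite{BBM} for decreasing kernels and to Ponce \cite{Pon} for radial kernels in dimension $d\ge2$. Those papers also show that compactness can fail for $d=1$, and the idea of exploiting $d\ge2$ by composing jumps goes back to \cite{Pon}. Compactness through comparison with a nearby Sobolev function appears in \cite{BP,GS}, on $\R^d$ and for kernels built from dilations of a fixed one. Step (c) is related to the nonlocal divergence theorem of \cite{HK}.

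Section~\ref{sec:notation} fixes the notation. Sections~\ref{sec:transition} and \ref{sec:poincare} carry out steps (a) and (b). Section~\ref{sec:conv} contains step (c) and the convergence theorems. Dimension one is treated in Appendix~\ref{sec:one}.

\section{Basic concepts and notations}\label{sec:notation}

We write $K=K_{d,p}$, and $\mathrm{d}\sigma$ denotes the uniform probability measure on $\Sp$. By rotation invariance and then differentiation in $a\in\R^d$,
\begin{equation}\label{eq:K}
\int_{\Sp}|a\cdot\sigma|^p\d\sigma=K|a|^p,\qquad
\int_{\Sp}\psi(a\cdot\sigma)\,\sigma\d\sigma=K|a|^{p-2}a .
\end{equation}
For an open set $U$, put
\[
\cE^\eps_U(u,v)=\iint_{U\times U}\psi(u(x)-u(y))(v(x)-v(y))\nu_\eps(x-y)\d y\d x .
\]
Let $\cE^\eps(u,v)$ be the same integral over $(\Omega^c\times\Omega^c)^c$, and let $\cE^0(u,v)=\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla v$. The spaces $\We(U)$ and $\Wc$ consist of the measurable functions, on $U$ and on $\R^d$ respectively, for which
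\[
\|u\|^p_{\We(U)}=\|u\|_{L^p(U)}^p+\cE_U^\eps(u,u),\qquad
\|u\|^p_{\Wc}=\|u\|_{L^p(\Omega)}^p+\cE^\eps(u,u)
\]
is finite. The closure of $C_c^\infty(\Omega)$ in $\We(\R^d)$ is denoted by $\Wz$. Its elements vanish on $\Omega^c$. The proofs below are unchanged if $\Wz$ is taken to be the space of all functions in $\We(\R^d)$ that vanish on $\Omega^c$.

Limits are taken along arbitrary sequences $\eps\to0$, and subsequences are not relabeled. Constants $C$ never depend on $\eps$. A domain is a connected open set. On bounded Lipschitz domains we use the classical Rellich, Poincar\'e, extension, trace and divergence theorems. We also use the following two standard facts.
\begin{enumerate}[(F1)]
\item If $U$ is a bounded Lipschitz domain and $U_r=\{x\in U:\dist(x,\partial U)\le r\}$, then $\int_{U_r}|w|\le Cr\|w\|_{W^{1,1}(U)}$ for all $r>0$. (In each chart, apply the embedding $W^{1,1}\subset L^\infty$ on vertical segments.) In particular $|U_r|\le C(1\land r)$.
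\item If $\Omega$ has a continuous boundary, that is, it is locally the region above the graph of a continuous function, then $|\partial\Omega|=0$. Moreover, every $z\in W^{1,p}(\R^d)$ that vanishes a.e.\ on $\Omega^c$ belongs to $W_0^{1,p}(\Omega)$ \cite[Theorem 5.29]{AF}.
\end{enumerate}

\section{Transition from nonlocal to local}\label{sec:transition}

\subsection{Difference quotients on a fixed space}
For $0<t<1$ let
\[
r_\eps(t)=\inf\Big\{r>0:\int_{|h|<r}(1\land|h|^p)\nu_\eps(h)\d h\ge t\Big\}\in(0,\infty).
\]
This function is nondecreasing in $t$, and \eqref{eq:kernel} says that $r_\eps(t)\to0$ for each $t$. Equip $Z=(0,1)\times\Sp$ with the probability measure $\mathrm{d}t\d\sigma$. Since $\nu_\eps$ is radial, the vector $h_\eps=r_\eps(t)\sigma$ has law $(1\land|h|^p)\nu_\eps(h)\d h$. On $X=\R^d\times Z$ define
\[
D_\eps u(x,t,\sigma)=\frac{u(x+h_\eps)-u(x)}{1\land r_\eps(t)},\qquad D_0u(x,t,\sigma)=\sigma\cdot\nabla u(x),
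\]
and put $m^U_\eps=\one_U(x)\one_U(x+h_\eps)$ and $m_\eps=\max(\one_\Omega(x),\one_\Omega(x+h_\eps))$. The law of $h_\eps$ and \eqref{eq:K} give
\begin{equation}\label{eq:forms}
\begin{gathered}
\cE_U^\eps(u,v)=\int_Xm^U_\eps\,\psi(D_\eps u)D_\eps v,\qquad
\cE^\eps(u,v)=\int_Xm_\eps\,\psi(D_\eps u)D_\eps v,\\
K\cE^0(u,v)=\int_X\one_\Omega(x)\,\psi(D_0u)D_0v .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:quot}
\leavevmode
\begin{enumerate}[$(i)$]
\item If $v\in W^{1,p}(\R^d)$, then $\|D_\eps v\|_{L^p(X)}\le2\|v\|_{W^{1,p}(\R^d)}$ and $D_\eps v\to D_0v$ in $L^p(X)$.
\item Let $U$ be open, let $u_\eps\wto u$ in $L^p(U)$, and let $\cE_U^\eps(u_\eps,u_\eps)$ be bounded. Then $u\in W^{1,p}(U)$ and $m_\eps^UD_\eps u_\eps\wto\one_UD_0u$ in $L^p(X)$. In particular,
\[
K\|\nabla u\|^p_{L^p(U)}\le\liminf_{\eps\to0}\cE^\eps_U(u_\eps,u_\eps).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
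$(i)$ For fixed $(t,\sigma)$, the quotient $D_\eps v$ has $L^p(\R^d)$-norm at most $2\|v\|_{W^{1,p}(\R^d)}$ and converges in $L^p(\R^d)$ to $\sigma\cdot\nabla v$. Apply dominated convergence on $Z$.

$(ii)$ Let $G$ be a weak cluster point of the bounded sequence $m^U_\eps D_\eps u_\eps$. It vanishes for $x\notin U$. Take $a\in C_c^\infty(U)$, and take $b\in L^\infty(Z)$ vanishing for $t$ near $1$. On the support of $b$ we have $r_\eps(t)\to0$ uniformly, so for small $\eps$
\[
\int_Xm_\eps^U(D_\eps u_\eps)\,ab=\int_Zb\int_Uu_\eps(x)\frac{a(x-h_\eps)-a(x)}{r_\eps(t)}\d x .
\]
In the limit,
\[
\int_XG\,ab=-\int_Zb\int_Uu\,\sigma\cdot\nabla a\d x ,
\]
and this identity extends to all $b\in L^\infty(Z)$. The choice $b=\sigma_i$ shows that $\partial_iu=d\int_ZG\sigma_i\in L^p(U)$. Integrating by parts in the same identity then gives $G=\one_UD_0u$.
\end{proof}

\begin{lemma}\label{lem:product}
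Let $0\le\zeta\in C_c^\infty(\Omega)$ and $\zeta_\eps=\min(\zeta(x),\zeta(x+h_\eps))$. If $w\in\We(\Omega)$, then $\zeta w\in\Wz$ and
\[
D_\eps(\zeta w)=\zeta_\eps D_\eps w+R_\eps,\qquad\|R_\eps\|_{L^p(X)}\le C_\zeta\|w\|_{L^p(\supp\zeta)} .
\]
\end{lemma}

\begin{proof}
The remainder $R_\eps$ is the product of $D_\eps\zeta$, which is uniformly bounded, and the value of $w$ at whichever of $x$ and $x+h_\eps$ has the larger value of $\zeta$. That point lies in $\supp\zeta$ if $R_\eps\ne0$, which proves the estimate. Since $\zeta_\eps$ vanishes unless both points lie in $\Omega$, we obtain $\zeta w\in\We(\R^d)$. Finally, $D_\eps$ commutes with convolution in $x$. Hence the mollifications of $\zeta w$, which belong to $C_c^\infty(\Omega)$, converge to it in $\We(\R^d)$.
\end{proof}

\subsection{Convergence of forms along solutions}

\begin{proposition}\label{prop:flux}
Let $\Omega$ be open with $|\partial\Omega|=0$, and let $\cQ^\eps$ denote either $\cE^\eps$ or $\cE^\eps_\Omega$. Assume that $u_\eps\to u$ weakly in $L^p(\Omega)$ and strongly in $L^p_{\rm loc}(\Omega)$, and that $\cQ^\eps(u_\eps,u_\eps)$ is bounded. Assume also that
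\[
\cQ^\eps(u_\eps,v)=\int_\Omega f_\eps v\qquad\text{for all }v\in\Wz,
\]
with $(f_\eps)$ bounded in $L^{p'}(\Omega)$. Then $u\in W^{1,p}(\Omega)$ and
\[
\cQ^\eps(u_\eps,v)\to K\cE^0(u,v)\qquad\text{for all }v\in W^{1,p}(\R^d).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:quot}$(ii)$ gives $u\in W^{1,p}(\Omega)$. Put $G=\one_\Omega D_0u$, and let $G_\eps$ be $m_\eps D_\eps u_\eps$ or $m^\Omega_\eps D_\eps u_\eps$, according to the choice of $\cQ^\eps$. Then $(G_\eps)$ is bounded in $L^p(X)$ and $\cQ^\eps(u_\eps,v)=\int_X\psi(G_\eps)D_\eps v$.

Fix $0\le\zeta\in C_c^\infty(\Omega)$, and choose $\tilde u\in W^{1,p}(\R^d)$ equal to $u$ near $\supp\zeta$. Test the equation with $\zeta(u_\eps-\tilde u)$. Since $u_\eps-\tilde u\to0$ in $L^p(\supp\zeta)$, Lemma~\ref{lem:product} yields
\[
\int_X\zeta_\eps\psi(G_\eps)(G_\eps-D_\eps\tilde u)=\int_\Omega f_\eps\zeta(u_\eps-\tilde u)-\int_X\psi(G_\eps)R_\eps\longrightarrow0 .
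\]
By Lemma~\ref{lem:quot}$(i)$, we may replace $D_\eps\tilde u$ by $G$ on the left. Next, $\zeta_\eps\psi(G)\to\zeta\psi(G)$ in $L^{p'}(X)$, and $G_\eps=m_\eps^\Omega D_\eps u_\eps$ wherever $\zeta_\eps>0$. Thus Lemma~\ref{lem:quot}$(ii)$ gives $\int_X\zeta_\eps\psi(G)(G_\eps-G)\to0$. Subtracting, we find
\[
\int_X\zeta_\eps\big(\psi(G_\eps)-\psi(G)\big)(G_\eps-G)\longrightarrow0 .
\]
The integrand is nonnegative and $\psi$ is strictly increasing. Along a subsequence, therefore, $G_\eps\to G$ a.e.\ on the set where $\zeta(x)>0$. If $x\notin\overline\Omega$, then $G_\eps(x,t,\sigma)=0$ for small $\eps$. By a diagonal argument in $\zeta$, every subsequence has a further one along which $G_\eps\to G$ a.e.\ on $X$. As $\psi(G_\eps)$ is bounded in $L^{p'}(X)$, it follows that $\psi(G_\eps)\wto\psi(G)$. We conclude by Lemma~\ref{lem:quot}$(i)$ and \eqref{eq:forms}.
\end{proof}

\section{Compactness and robust Poincar\'e inequalities}\label{sec:poincare}

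In this section $d\ge2$ and $U$ is a bounded Lipschitz domain. The energy of $u\in L^p(U)$ at the radius $r>0$ is measured by
\[
e_u(r)=\frac1{1\land r}\Big(\int_{\Sp}\int_{U\cap(U-r\sigma)}|u(x+r\sigma)-u(x)|^p\d x\d\sigma\Big)^{1/p}.
\]
By \eqref{eq:forms}, $\cE_U^\eps(u,u)=\int_0^1e_u(r_\eps(t))^p\d t$. Put $\delta_\eps=r_\eps(1/2)$, so that $\delta_\eps\to0$. Considering only $t\le1/2$, we see that for each $u$ and $\eps$
\begin{equation}\label{eq:good}
\text{there is }r\in(0,\delta_\eps]\text{ with }e_u(r)^p\le2\,\cE_U^\eps(u,u).
\end{equation}

\subsection{Mollification at one radius}

\begin{lemma}\label{lem:radius}
There are $r_0\in(0,1]$ and $C>0$ such that, for every $u\in L^p(U)$ and $0<r\le r_0$, some $u^r\in W^{1,p}(U)$ satisfies
\[
r^{-1}\|u-u^r\|_{L^p(U)}+\|\nabla u^r\|_{L^p(U)}\le Ce_u(r).
\]
\end{lemma}

\begin{proof}
By the uniform cone property, there are $r_0\le1$, finitely many open sets $V_j$ covering $\overline U$, and open spherical caps $\Gamma_j\subset\Sp$ such that
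\begin{equation}\label{eq:cone}
x+r\sigma\in U\quad\text{and}\quad x+r\sigma+r\sigma'\in U\qquad(x\in U\cap V_j,\ \ \sigma,\sigma'\in\Gamma_j,\ \ r\le r_0).
\end{equation}
Since $d\ge2$, the cap $\Gamma_j$ contains two linearly independent vectors $\sigma,\sigma'$. At such a pair, the differential of $(\sigma,\sigma')\mapsto\sigma+\sigma'$ has range $\sigma^\perp+\sigma'^\perp=\R^d$. The map is thus a projection in suitable local coordinates. By Fubini's theorem, there is a ball $B_j\subset\Gamma_j+\Gamma_j$ such that
\[
\int_{B_j}F(z)\d z\le C\iint_{\Gamma_j\times\Gamma_j}F(\sigma+\sigma')\d\sigma\d\sigma'\qquad\text{for all Borel }F\ge0 .
\]
Choose $\eta_j\in C_c^\infty(B_j)$ with integral $1$, and put $u_j(x)=\int u(x+rz)\eta_j(z)\d z$ on $U\cap V_j$. Since $\int\nabla\eta_j=0$,
\begin{align*}
|u_j(x)-u(x)|+r|\nabla u_j(x)|&\le C\int_{B_j}|u(x+rz)-u(x)|\d z\\
&\le C\iint_{\Gamma_j\times\Gamma_j}|u(x+r\sigma+r\sigma')-u(x)|\d\sigma\d\sigma'.
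\end{align*}
Split the last difference at $x+r\sigma$. By \eqref{eq:cone}, this produces two jumps of length $r$ with endpoints in $U$. By Minkowski's and H\"older's inequalities, the right-hand side has norm at most $Cre_u(r)$ in $L^p(U\cap V_j)$.

Finally, take $\chi_j\in C_c^\infty(V_j)$ with $\sum_j\chi_j=1$ on $\overline U$, and set $u^r=\sum_j\chi_ju_j$. The claim follows from
\[
u^r-u=\sum_j\chi_j(u_j-u),\qquad\nabla u^r=\sum_j\big(\chi_j\nabla u_j+(u_j-u)\nabla\chi_j\big).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:compact}
\leavevmode
\begin{enumerate}[$(i)$]
\item If $\|u_\eps\|_{\We(U)}$ is bounded along a sequence $\eps\to0$, then $(u_\eps)$ is relatively compact in $L^p(U)$.
\item For all $u\in L^p(U)$ and $r>0$, we have $(1\land r)^{-1}\int_{U_r}|u|\le C\big(\|u\|_{L^p(U)}+e_u(r)\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(i)$ Apply Lemma~\ref{lem:radius} to $u_\eps$ at the radius given by \eqref{eq:good}. We obtain a bounded sequence in $W^{1,p}(U)$ whose $L^p$-distance from $u_\eps$ is at most $C\delta_\eps$. Rellich's theorem applies to it.

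$(ii)$ The case $r>r_0$ is trivial. For $r\le r_0$, (F1) gives $\int_{U_r}|u|\le\|u-u^r\|_{L^1(U)}+Cr\|u^r\|_{W^{1,1}(U)}$, and we use Lemma~\ref{lem:radius}.
\end{proof}

From now on, the assumption $d\ge2$ enters only through Corollary~\ref{cor:compact}.

\subsection{Poincar\'e and Poincar\'e--Friedrichs inequalities}

\begin{corollary}\label{cor:poincare}
Let $P>0$ be such that $\|v-\fint_Uv\|^p_{L^p(U)}\le P\|\nabla v\|^p_{L^p(U)}$ on $W^{1,p}(U)$. Then, for all sufficiently small $\eps$,
\[
\Big\|u-\fint_Uu\Big\|^p_{L^p(U)}\le\frac{2P}{K}\,\cE_U^\eps(u,u)\qquad\text{for all }u\in L^p(U).
\]
\end{corollary}

\begin{proof}
Otherwise, along a sequence $\eps\to0$, there are functions $u_\eps$ with mean $0$, norm $1$ and energy less than $K/(2P)$. By Corollary~\ref{cor:compact}$(i)$, a subsequence converges in $L^p(U)$ to some $u$ with mean $0$ and norm $1$. Lemma~\ref{lem:quot}$(ii)$ gives the contradiction $1\le P\|\nabla u\|^p_{L^p(U)}\le1/2$.
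\end{proof}

\begin{corollary}\label{cor:friedrichs}
Let $z$ range over the functions in $L^p(\R^d)$ that vanish on $\Omega^c$.
\begin{enumerate}[$(i)$]
\item If $|\Omega|<\infty$ or $\Omega$ is bounded in one direction, then $\|z\|_{L^p(\R^d)}^p\le C\cE^\eps(z,z)$ for small $\eps$.
\item If $|\Omega|<\infty$, then for each $\ell>0$ there are a ball $B_\ell$ and $\eps_\ell>0$ such that
\[
\int_{\R^d\setminus B_\ell}|z|^p\le C(d,p)\,\ell^p\,\cE^\eps(z,z)\qquad\text{for }\eps<\eps_\ell .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Tile $\R^d$ by translates $Q$ of $(0,\ell)^d$. Corollary~\ref{cor:poincare} holds on each tile with $P=C(d,p)\ell^p$, and the threshold for $\eps$ is the same for all tiles. If $|Q\cap\Omega|\le|Q|/2$, then $z$ vanishes on half of $Q$, so $|Q|\,|\fint_Qz|^p\le2\int_Q|z-\fint_Qz|^p$. For such tiles,
\[
\int_Q|z|^p\le C(d,p)\,\ell^p\,\cE_Q^\eps(z,z).
\]
We sum these inequalities, using $\sum_Q\cE^\eps_Q(z,z)\le\cE^\eps_{\R^d}(z,z)=\cE^\eps(z,z)$. In case $(i)$, every tile qualifies once $\ell$ is large. In case $(ii)$, all but finitely many tiles qualify for any $\ell$.
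\end{proof}

\section{Convergence of weak solutions}\label{sec:conv}

Throughout this section we assume \eqref{eq:kernel}, and that either $d\ge2$, or $d=1$ and condition \eqref{eq:A} of Appendix~\ref{sec:one} holds. We also assume that
\[
f_\eps\wto f\quad\text{in }L^{p'}(\Omega).
\]
As in \cite[Section 11]{Fog25}, the theorems concern given weak solutions. Each local problem below has at most one solution, by the strict monotonicity of $a\mapsto|a|^{p-2}a$. It is therefore enough to prove the conclusions along a subsequence of an arbitrary sequence $\eps\to0$.

\begin{lemma}\label{lem:normal}
Let $\Omega$ be a bounded Lipschitz domain and let $\varphi\in C_b^1(\R^d)$.
\begin{enumerate}[$(i)$]
\item For all $v\in\Wc$, we have $\int_{\Omega^c}|v\,\cN_\eps\varphi|\le C\|v\|_{\Wc}$.
\item For all $v\in W^{1,p}(\R^d)$, we have $\int_{\Omega^c}v\,\cN_\eps\varphi\to K\int_{\partial\Omega}v\,\partial_{n,p}\varphi\d\cH$.
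\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r_\eps(t)$ and $h=r\sigma$. The set $\Lambda(h)=\{x\in\Omega:x+h\notin\Omega\}$ is contained in the boundary strip $\Omega_r$. The substitution $y=x+h$ gives
\[
\int_{\Omega^c}v\,\cN_\eps\varphi=2\int_ZI_\eps,\qquad
I_\eps(t,\sigma)=\frac1{1\land r}\int_{\Lambda(h)}\psi(D_\eps\varphi)\,v(x+h)\d x .
\]
Absolute convergence is part of the following estimate.

$(i)$ We have $|D_\eps\varphi|\le C$ and $|v(x+h)|\le(1\land r)|D_\eps v|+|v(x)|$. Hence, by Corollary~\ref{cor:compact}$(ii)$,
\[
\int_{\Omega^c}|v\,\cN_\eps\varphi|\le C\int_{\Omega\times Z}|D_\eps v|+C\int_0^1\big(\|v\|_{L^p(\Omega)}+e_v(r_\eps(t))\big)\d t .
\]
H\"older's inequality bounds the right-hand side by $C\|v\|_{\Wc}$.

$(ii)$ By $(i)$, Lemma~\ref{lem:quot}$(i)$ and the trace theorem, we may assume $v\in C_c^\infty(\R^d)$. Then $I_\eps$ is uniformly bounded, by (F1). Fix $(t,\sigma)$, so that $r\to0$, and put $F=\psi(\sigma\cdot\nabla\varphi)\,v\in C_c(\R^d)$. Uniform continuity and $|\Lambda(\pm h)|\le Cr$ give
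\[
I_\eps(t,\sigma)=\frac1r\int_{\{x\in\Omega,\ x+h\notin\Omega\}}F+o(1),\qquad
I_\eps(t,-\sigma)=-\frac1r\int_{\{x\notin\Omega,\ x+h\in\Omega\}}F+o(1),
\]
where we translated by $h$ in the second integral. Therefore
\[
I_\eps(t,\sigma)+I_\eps(t,-\sigma)=\int_{\R^d}\frac{\one_\Omega(x)-\one_\Omega(x+h)}{r}F(x)\d x+o(1)\longrightarrow\int_{\partial\Omega}F\,\sigma\cdot n\d\cH .
\]
To justify the limit, suppose first that $F$ is smooth. The integral over $\R^d$ equals $r^{-1}\int_\Omega(F(x)-F(x-h))\d x$, which tends to $\int_\Omega\sigma\cdot\nabla F$, and the divergence theorem applies. The general case follows by uniform approximation, since the quotient of $\one_\Omega$ is bounded in $L^1(\R^d)$. We now integrate over $Z$, using dominated convergence and \eqref{eq:K}.
\end{proof}

A superscript $\perp$ denotes the subspace of functions with $\int_\Omega v=0$. If $w_\eps$ is a weak solution of the Neumann problem in the usual sense, with all test functions allowed, then $w_\eps-\fint_\Omega w_\eps$ satisfies the hypothesis on $u_\eps$ below. The same applies to the local problem.

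\begin{theorem}[Neumann problem]\label{thm:N}
Let $\Omega$ be a bounded Lipschitz domain and let $\varphi\in C_b^1(\R^d)$. Let $u_\eps\in\Wc^\perp$ and $u\in W^{1,p}(\Omega)^\perp$ satisfy
\begin{align}
\cE^\eps(u_\eps,v)&=\int_\Omega f_\eps v+\int_{\Omega^c}v\,\cN_\eps\varphi&&\text{for all }v\in\Wc^\perp,\label{eq:Neps}\\
K\cE^0(u,v)&=\int_\Omega fv+K\int_{\partial\Omega}v\,\partial_{n,p}\varphi\d\cH&&\text{for all }v\in W^{1,p}(\Omega)^\perp.\label{eq:N0}
\end{align}
Then $u_\eps\to u$ in $L^p(\Omega)$, and $\cE^\eps(u_\eps,v)\to K\cE^0(u,v)$ for all $v\in W^{1,p}(\R^d)$.
\end{theorem}

\begin{proof}
Take $v=u_\eps$ in \eqref{eq:Neps}. Corollary~\ref{cor:poincare} and Lemma~\ref{lem:normal}$(i)$ give
\[
\|u_\eps\|^p_{\Wc}\le C\cE^\eps(u_\eps,u_\eps)\le C\|u_\eps\|_{\Wc},
\]
so these norms are bounded. By Corollary~\ref{cor:compact}$(i)$, a subsequence converges in $L^p(\Omega)$ to some $u_*$ with mean zero. For $v\in\Wz$, testing with $v-\fint_\Omega v$ yields
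\[
\cE^\eps(u_\eps,v)=\int_\Omega(f_\eps-c_\eps)v,\qquad c_\eps=\frac1{|\Omega|}\Big(\int_\Omega f_\eps+\int_{\Omega^c}\cN_\eps\varphi\Big).
\]
The constants $c_\eps$ are bounded, by Lemma~\ref{lem:normal}$(i)$ applied to the function $1$. Proposition~\ref{prop:flux} now gives $u_*\in W^{1,p}(\Omega)$ and $\cE^\eps(u_\eps,v)\to K\cE^0(u_*,v)$ for all $v\in W^{1,p}(\R^d)$.

Extend any $v\in W^{1,p}(\Omega)^\perp$ to an element of $W^{1,p}(\R^d)$, and pass to the limit in \eqref{eq:Neps} using Lemma~\ref{lem:normal}$(ii)$. We find that $u_*$ solves \eqref{eq:N0}, so $u_*=u$.
\end{proof}

\begin{theorem}[Regional Neumann problem]\label{thm:R}
Let $\Omega$ be a bounded Lipschitz domain. Let $u_\eps\in\We(\Omega)^\perp$ satisfy $\cE^\eps_\Omega(u_\eps,v)=\int_\Omega f_\eps v$ for all $v\in\We(\Omega)^\perp$, and let $u\in W^{1,p}(\Omega)^\perp$ solve \eqref{eq:N0} with $\varphi=0$. Then $u_\eps\to u$ in $L^p(\Omega)$, and $\cE^\eps_\Omega(u_\eps,v)\to K\cE^0(u,v)$ for all $v\in W^{1,p}(\Omega)$.
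\end{theorem}

\begin{proof}
Repeat the preceding proof with $\varphi=0$ and with $\cE_\Omega^\eps$ and $\We(\Omega)$ in place of $\cE^\eps$ and $\Wc$. Corollaries~\ref{cor:compact} and \ref{cor:poincare} involve only the regional energy, and Proposition~\ref{prop:flux} covers both forms.
\end{proof}

\begin{theorem}[Dirichlet problem]\label{thm:D}
Let $\Omega$ be an open set with continuous boundary that has finite measure or is bounded in one direction. Let $g\in W^{1,p}(\R^d)$. Let $u_\eps\in g+\Wz$ and $u\in g+W_0^{1,p}(\Omega)$, with $u=g$ on $\Omega^c$, satisfy
\begin{align}
\cE^\eps(u_\eps,v)&=\int_\Omega f_\eps v&&\text{for all }v\in\Wz,\label{eq:Deps}\\
K\cE^0(u,v)&=\int_\Omega fv&&\text{for all }v\in W_0^{1,p}(\Omega).\label{eq:D0}
\end{align}
Then $u_\eps\to u$ in $L^p_{\rm loc}(\R^d)$, and in $L^p(\R^d)$ if $|\Omega|<\infty$. Moreover, $\cE^\eps(u_\eps,v)\to K\cE^0(u,v)$ for all $v\in W^{1,p}(\R^d)$.
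\end{theorem}

\begin{proof}
Put $z_\eps=u_\eps-g$ and $a_\eps=\cE^\eps(u_\eps,u_\eps)^{1/p}$. By Corollary~\ref{cor:friedrichs}$(i)$ and Lemma~\ref{lem:quot}$(i)$,
\[
\|z_\eps\|_{\We(\R^d)}\le C\cE^\eps(z_\eps,z_\eps)^{1/p}\le C(a_\eps+1).
\]
Testing \eqref{eq:Deps} with $z_\eps$ gives
\[
a_\eps^p=\cE^\eps(u_\eps,g)+\int_\Omega f_\eps z_\eps\le C(a_\eps^{p-1}+a_\eps+1).
\]
Thus $a_\eps$ and $\|z_\eps\|_{\We(\R^d)}$ are bounded. Along a subsequence, $z_\eps\wto z$ in $L^p(\R^d)$, and the convergence is strong on every ball by Corollary~\ref{cor:compact}$(i)$. If $|\Omega|<\infty$, it is strong on $\R^d$, because the tails are uniformly small by Corollary~\ref{cor:friedrichs}$(ii)$.

Lemma~\ref{lem:quot}$(ii)$ gives $z\in W^{1,p}(\R^d)$. Since $z=0$ on $\Omega^c$, (F2) yields $z\in W_0^{1,p}(\Omega)$. By Proposition~\ref{prop:flux}, $\cE^\eps(u_\eps,v)\to K\cE^0(g+z,v)$ for all $v\in W^{1,p}(\R^d)$. Passing to the limit in \eqref{eq:Deps} for $v\in C_c^\infty(\Omega)$ shows that $g+z$ solves \eqref{eq:D0}. Hence $g+z=u$.
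\end{proof}

\begin{remark}
Take $\eps=1-s$ and $\nu_\eps(h)=ps(1-s)|\Sp|^{-1}|h|^{-d-sp}$. These kernels are decreasing, so every $d\ge1$ is allowed. With the normalization of \cite{Fog25}, the fractional $p$-Laplacian and its normal derivative are $\lambda_sL_\eps$ and $\lambda_s\cN_\eps$, where $\lambda_s\to1/K$. Dividing the equations by $\lambda_s$ gives the fractional versions of Theorems~\ref{thm:N} and \ref{thm:D}, with limit equation $-\Delta_pu=f$. In the same way, the first integral in \eqref{eq:kernel} need only tend to $1$.
\end{remark}

\appendix
\section{Dimension one}\label{sec:one}

Let $d=1$, and consider the following condition on a family satisfying \eqref{eq:kernel}:
\begin{equation}\tag{A}\label{eq:A}
\parbox{0.82\textwidth}{Along any sequence $\eps\to0$, functions $w_\eps$ that vanish outside a fixed bounded interval and have bounded norms $\|w_\eps\|_{\We(\R)}$ form a relatively compact sequence in $L^p(\R)$.}
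\end{equation}

\begin{proposition}\label{prop:one}
\leavevmode
\begin{enumerate}[$(i)$]
\item If \eqref{eq:A} holds, then Corollary~\ref{cor:compact} holds for $d=1$. Hence so do Corollaries~\ref{cor:poincare} and \ref{cor:friedrichs} and all results of Section~\ref{sec:conv}.
\item If the conclusion of Theorem~\ref{thm:D} holds for $g=0$, all bounded intervals $\Omega$ and all $f_\eps\wto f$, then \eqref{eq:A} holds.
\item Condition \eqref{eq:A} holds if $\nu_\eps(s)\ge c\,\nu_\eps(r)$ for $0<s\le r$, with $c>0$ independent of $\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Let $U=(a,b)$ and $r\le\min(1,(b-a)/2)$. Put $M(x)=\fint_x^{x+r}|u|^p$ on $[a,b-r]$. Then $\|M\|_{L^1}\le\|u\|^p_{L^p(U)}$, and H\"older's inequality gives $\|M'\|_{L^1}\le2p\|u\|_{L^p(U)}^{p-1}e_u(r)$. Consequently
\[
\max M\le C\big(\|u\|_{L^p(U)}+e_u(r)\big)^p .
\]
Evaluating at $a$ and $b-r$ and using Jensen's inequality proves Corollary~\ref{cor:compact}$(ii)$; larger $r$ are trivial.

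Now let $\|u_\eps\|_{\We(U)}$ be bounded, and choose $r$ by \eqref{eq:good}. Covering $U_\delta$ by intervals of length $r$ gives $\int_{U_\delta}|u_\eps|^p\le C(\delta+\delta_\eps)$ for small $\eps$. On the other hand, by Lemma~\ref{lem:product} and \eqref{eq:A}, the sequence $(\zeta u_\eps)$ is relatively compact for every $0\le\zeta\in C_c^\infty(U)$. These two facts prove Corollary~\ref{cor:compact}$(i)$.

$(ii)$ Let $(w_\eps)$ be as in \eqref{eq:A}, with supports in a compact subset of a bounded open interval $\Omega$. Pass to a weakly convergent subsequence with distinct values of $\eps$. Its limit lies in $W^{1,p}(\R)$ by Lemma~\ref{lem:quot}$(ii)$. After subtracting this limit, we have $w_\eps\wto0$ and $D_\eps w_\eps\wto0$. Along a further subsequence, $f_\eps:=\psi(w_\eps)$ converges weakly in $L^{p'}(\Omega)$ to some $f$. For the remaining $\eps$, put $f_\eps=f$.

The solutions $u_\eps$ and $u$ with $g=0$ exist by the direct method. Indeed, if $z$ vanishes outside $\Omega$ and $N|h|>|\Omega|$, then $\|z\|_{L^p}\le N\|z(\cdot+h)-z\|_{L^p}$, which gives coercivity for each fixed $\eps$. By assumption $u_\eps\to u$ in $L^p(\R)$, so
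\[
\|D_\eps u_\eps\|_{L^p(X)}^p=\int_\Omega f_\eps u_\eps\longrightarrow\int_\Omega fu=\|D_0u\|^p_{L^p(X)} .
\]
By Lemma~\ref{lem:quot}$(ii)$ and uniform convexity, $D_\eps u_\eps\to D_0u$ strongly. We have $w_\eps\in\Wz$ by Lemma~\ref{lem:product}, and therefore
\[
\|w_\eps\|_{L^p}^p=\int_\Omega f_\eps w_\eps=\int_X\psi(D_\eps u_\eps)D_\eps w_\eps\longrightarrow0 .
\]

$(iii)$ Let $w\in\We(\R)$, and let $\eta\in C_c^\infty(1/2,1)$ have integral $1$. For $r\le1$ put
\[
w^r(x)=\int w(x+rz)\eta(z)\d z,\qquad\bar e(r)^p=r^{-p}\int_{1/2}^1\|w(\cdot+rz)-w\|^p_{L^p}\d z .
\]
As in Lemma~\ref{lem:radius}, $r^{-1}\|w-w^r\|_{L^p}+\|(w^r)'\|_{L^p}\le C\bar e(r)$. Since $\nu_\eps(r)\le c^{-1}\nu_\eps(rz)$, we have
\[
\int_0^1\bar e(r)^p\,r^p\nu_\eps(r)\d r\le C\cE_\R^\eps(w,w).
\]
As in \eqref{eq:good}, for small $\eps$ some $r\le\delta_\eps$ satisfies $\bar e(r)^p\le C\cE_\R^\eps(w,w)$. Applying this to $w=w_\eps$, we obtain \eqref{eq:A} from Rellich's theorem.
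\end{proof}

The following example is the oscillation obstruction known from \cite{BBM,Pon}.

\begin{counterexample}\label{cex}
For $\eps<1/2$, the kernels
\[
\nu_\eps(h)=\frac{1}{2\eps^2|h|^p}\,\one_{\{\eps<|h|<\eps+\eps^2\}}
\]
satisfy \eqref{eq:kernel}. Let $w_\eps(x)=\zeta(x)\sin(2\pi x/\eps)$ with $0\ne\zeta\in C_c^\infty(\R)$. A jump $h\in\supp\nu_\eps$ changes the sine by at most $2\pi\eps\le2\pi|h|$, so $\|w_\eps\|_{\We(\R)}$ is bounded. However, $w_\eps\wto0$ and no subsequence converges strongly. Thus \eqref{eq:A} fails. By Proposition~\ref{prop:one}$(ii)$, there are a bounded interval and weakly convergent data $f_\eps$ for which the Dirichlet solutions do not converge strongly to the local solution.
\end{counterexample}

\end{document}
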